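\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ft}[1]{\widehat{\one_{#1}}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
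\title{Thresholds of the Schwarz rearrangement inequality\\ for Fourier transforms of indicator functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $q>2$ and a set $E\subset\R^N$ of finite measure, put $\Phi_q(E)=\int|\ft E|^q$, and let $E^*$ be the centered ball of the same measure. The inequality $\Phi_q(E)\le\Phi_q(E^*)$ is classical when $q$ is an even integer. Christ asked which sets maximize $\Phi_q$ at fixed measure for general $q$, and ellipsoids have been the only maximizers identified. We prove three results on this problem.

\emph{First, ellipsoids are not always maximizers, in any dimension $N\ge2$.} There is $\eps_N>0$ such that a cube $Q$ satisfies
\[
 \Phi_q(Q)>\Phi_q(Q^*)\qquad(2<q<2+\eps_N).
\]

\emph{Second, in high dimensions the failure extends up to $q=3$.} For every $2<q<3$ and all large $N$, there is $a\in(0,1)$ with
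\[
 \Phi_q(B_1\setminus B_a)>\Phi_q(B_1),
\]
and the ball is not even a local maximizer. The value $3$ is sharp for this mechanism: for every $q>3$ and all large $N$, the ball satisfies the strict first-order condition for maximality.

\emph{Third, ellipsoids are the only maximizers for all large real exponents.} For every $N\ge1$ there are $Q_N<\infty$ and $c_N>0$ such that
\[
 q\ge Q_N\quad\Longrightarrow\quad
 \Phi_q(E)\le\bigl(1-c_N\cA(E)^2\bigr)\Phi_q(E^*),
\]
where $\cA(E)$ is the normalized distance from $E$ to the ellipsoids. This holds although, for every $q$ that is not an even integer, one polarization can reduce $\Phi_q$ by an arbitrarily large factor.
\end{abstract}

\section{Introduction}
The Riesz--Sobolev inequality shows that, among sets of given measure, balls have the largest additive energy $\|\one_E*\one_E\|_2^2$. By Plancherel's theorem this is the case $q=4$ of
\begin{equation}\label{eq:main}
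 \Phi_q(E)\le\Phi_q(E^*),\qquad
 \Phi_q(E)=\int_{\R^N}|\ft E(\xi)|^q\,d\xi .
\end{equation}
The inequality of Brascamp, Lieb and Luttinger \cite{BLL} gives \eqref{eq:main} for every even integer $q\ge4$, and by Burchard's theorem \cite{Burchard} equality then singles out ellipsoids. For other exponents $\Phi_q$ is not a multilinear form in $\one_E$, and these tools do not apply.

Christ \cite{Christ15} posed the problem of finding the maximizers of $\Phi_q$ at fixed measure for all $q>2$. It is the analogue for sets of the sharp Hausdorff--Young inequality \cite{Beckner}. He proved that maximizers exist, studied $\Phi_q$ near ellipsoids, and identified the maximizers as ellipsoids in certain dimensions for exponents close to even integers. Maldague \cite{Maldague} gave a quantitative analysis, again near even integers, for the larger class of functions dominated by an indicator. To our knowledge, global maximality of ellipsoids was known only in small neighborhoods of the exponents $4,6,8,\dots$, and no pair $(N,q)$ was known for which it fails.

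We show that \eqref{eq:main} is false in general. In every dimension $N\ge2$, a cube violates it for all $q$ close to $2$ (Theorem~\ref{thm:cube}). Both sides of \eqref{eq:main} agree at $q=2$, so the comparison is decided by the derivative in $q$, which is an entropy. We compute the entropy of the ball as a series over the zeros of a Bessel function and find that it exceeds that of the cube.

A second obstruction is local. For each $q\in(2,3)$ and all large $N$, removing a suitable core from the ball increases $\Phi_q$, although it decreases the measure (Theorem~\ref{thm:shell}). The reason is that the potential governing the first variation takes negative values inside the ball. For $q>3$ and large $N$ this potential is strictly larger inside the ball than outside (Proposition~\ref{prop:three}).

In the other direction, \eqref{eq:main} holds in every dimension for all sufficiently large real $q$, with a quadratic remainder that is uniform in $q$ (Theorem~\ref{thm:large}). Polarization cannot give this, because it is not monotone for any non-even exponent (Proposition~\ref{prop:polar}).

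\begin{samepage}
The results compare as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Exponent & Dimension & Status of the ball\\
\midrule
$q=4,6,8,\dots$ & $N\ge1$ & maximizer (classical)\\
$2<q<2+\eps_N$ & $N\ge2$ & beaten by the cube\\
$2<q<3$ & $N\ge N_0(q)$ & not a local maximizer\\
$q>3$ & $N\ge N_1(q)$ & strict first-order condition holds\\
$q\ge Q_N$ & $N\ge1$ & unique maximizer up to affine maps\\
\bottomrule
\end{tabular}
\end{center}
\end{samepage}
The constants $\eps_N,N_0,N_1,Q_N$ are not made explicit. The exponents that remain undecided are listed in Section~\ref{sec:conclusion}.

Our approach comes from Hajaiej's study \cite{Hajaiej} of the fractional logarithmic $p$-Laplacian, whose kernel changes sign and is not monotone. That paper proves Schwarz comparisons in a range where single polarizations fail, expresses the energy gap through the nonnegative cumulative Riesz deficit, and builds counterexamples by moving a core inside a radial background whose potential is not monotone. It also shows that a logarithmic derivative of a family of energies need not obey the rearrangement inequality. The functional $\Phi_q$ is not considered there. We use the cumulative deficit for the positive result and the core construction for the local counterexample. Two further ingredients are needed here: a convex correction that passes from even exponents to all large real ones, and an oscillation theorem for fractional powers of the Airy function.

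Several other ideas are borrowed. The first-variation potential appears in \cite{Christ15}, and the quantitative input for large $q$ is Christ's sharpened Riesz--Sobolev inequality \cite{Christ17}. Differentiation at $q=2$ goes back to Hirschman \cite{Hirschman}. Entropies of orthogonal polynomials have been related to their zeros in \cite{VYD}, and the monotonicity argument of Appendix~\ref{app:entropy} is of the type developed by Lorch and Szego \cite{LS}. The sign change in Appendix~\ref{app:airy} is detected by E.~Landau's method from prime number theory.

Section~\ref{sec:prelim} fixes notation and states the quoted results. Sections~\ref{sec:lemmas} and~\ref{sec:large} prove the inequality for large exponents, and Section~\ref{sec:counter} contains the counterexamples. The two Bessel computations are in the appendices.

\section{Definitions and preliminary results}\label{sec:prelim}
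\subsection{The functional, its deficit, and its potential}
We use $\widehat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. An invertible affine map $L$ gives $\Phi_q(LE)=|\det L|^{q-1}\Phi_q(E)$. The centered ball of radius $r$ is $B_r$, and $B=B_R$ is the one of measure $1$. For $|E|=1$ set
\[
 \cA(E)=\inf_L|LE\mathbin\triangle B|,\qquad
 \Lambda(E)=\inf_L\int_{LE\triangle B}\min\{1,\dist(x,\partial B)\}\,dx,
\]
where $L$ runs over measure-preserving affine maps. For other sets of finite positive measure, $\cA$ is defined by dilation. It vanishes exactly on ellipsoids, up to null sets. Since the $\delta$-neighborhood of $\partial B$ has measure at most $C\delta$ for $\delta\le1$,
\begin{equation}\label{eq:LambdaA}
 c\,\cA(E)^2\le\Lambda(E)\le2 .
\end{equation}
Here and in Sections~\ref{sec:lemmas} and~\ref{sec:large}, the constants $c,C>0$ depend only on $N$.

Let $\Gamma_E=\one_E*\one_{-E}$, so that $\widehat{\Gamma_E}=|\ft E|^2$, and let $\Gamma_E^*$ be its symmetric decreasing rearrangement. For $|E|=1$ the \emph{cumulative deficit} and the \emph{entropy} are
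\[
 M_E(r)=\int_{B_r}(\Gamma_B-\Gamma_E^*)\,dx,\qquad
 \cH(E)=-\int_{\R^N}|\ft E|^2\log|\ft E|^2\,d\xi .
\]
The \emph{potential} $K_q$ is the real radial function in $L^2(\R^N)$ with
\[
 \widehat{K_q}=|\ft{B_1}|^{q-2}\,\ft{B_1}.
\]
Throughout, $\nu=N/2$ and $\cJ_\mu(r)=\Gamma(\mu+1)(2/r)^\mu J_\mu(r)$. Thus $\ft{B_a}(\xi)=|B_a|\,\cJ_\nu(2\pi a|\xi|)$.

\subsection{Classical results used in the proofs}
Put $\cT(E_1,E_2,E_3)=\iint\one_{E_1}(x)\one_{E_2}(y)\one_{E_3}(-x-y)\,dx\,dy$, and write $f^{(k)}$ for the $k$-fold convolution of $f$.

\begin{theorem}[Rearrangement inequalities]\label{thm:rearr}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{\cite{BLL}} For sets of finite measure, $\cT(E_1,E_2,E_3)\le\cT(E_1^*,E_2^*,E_3^*)$. For nonnegative $f\in L^1\cap L^\infty$ and $k\ge2$, $f^{(k)}(0)\le(f^*)^{(k)}(0)$.
\item \textup{\cite[Theorem~1]{Christ17}} If $|E_1|=|E_2|=1$ and $|E_3|=|B_r|$ with $R/2\le r\le R$, then
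\[
 \cT(B,B,B_r)-\cT(E_1,E_2,E_3)\ge c\,\inf\max_j\bigl|(LE_j+v_j)\mathbin\triangle E_j^*\bigr|^2 .
\]
The infimum is over linear maps with $|\det L|=1$ and vectors with $v_1+v_2+v_3=0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Failure of the majorant property \cite{MS}]\label{thm:MS}
Let $q>2$ not be an even integer, and let $\kappa>0$. There are a finite set $S\subset\mathbb N$ and signs $\sigma_n=\pm1$ with
\[
 \Bigl\|\sum_{n\in S}\sigma_ne^{2\pi in\xi}\Bigr\|_{L^q(0,1)}
 >\kappa\Bigl\|\sum_{n\in S}e^{2\pi in\xi}\Bigr\|_{L^q(0,1)} .
\]
\end{theorem}

\begin{theorem}[Landau's singularity theorem {\cite[Chapter~II, \S5]{Widder}}]\label{thm:landau}
If $F\ge0$ and the Laplace transform $\int_0^\infty F(\lambda)e^{-\lambda z}\,d\lambda$ has a finite abscissa of convergence $\sigma$, then $z=\sigma$ is a singular point of that transform.
\end{theorem}

Let $z_1<z_2<\cdots$ be the positive zeros of $J_\nu$, and define
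\begin{equation}\label{eq:Apm}
 A_\pm(t)=\Ai(-t)\mp i\Bi(-t)=2e^{\mp\pi i/3}\Ai(te^{\mp\pi i/3}).
\end{equation}

\begin{theorem}[Bessel functions]\label{thm:bessel}
Let $\nu\ge1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \textup{\cite[Chapters~VIII and~XV]{Watson}, \cite{LLandau}} Both $J_\nu$ and $J_\nu'$ are positive on $(0,\nu]$. Moreover $|J_\nu|\le C\nu^{-1/3}$ on $(0,\infty)$, $J_\nu(\nu)\ge c\nu^{-1/3}$, and
\[
 \cJ_\nu(z)=\prod_k\Bigl(1-\frac{z^2}{z_k^2}\Bigr),\qquad
 \frac{J_{\nu+1}(z)}{J_\nu(z)}=\sum_k\frac{2z}{z_k^2-z^2},\qquad
 \sum_k\frac1{z_k^2}=\frac1{4(\nu+1)} .
\]
\item \textup{(Nicholson; \cite[\S\S13.73--13.74]{Watson})} With $\mathsf K_0$ the Macdonald function, $P=J_\nu^2+Y_\nu^2$ satisfies
\begin{align*}
 P(r)&=\frac8{\pi^2}\int_0^\infty\mathsf K_0(2r\sinh t)\cosh2\nu t\,dt,\\
 (rP)'(r)&=\frac8{\pi^2}\int_0^\infty\mathsf K_0(2r\sinh t)\tanh t\,\cosh2\nu t\,(\tanh t-2\nu\tanh2\nu t)\,dt,
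\end{align*}
and $P(r)\le2/(\pi\sqrt{r^2-\nu^2})$ for $r>\nu$.
\item \textup{(Debye; \cite[\S8.4]{Watson})} As $\nu\to\infty$, $\nu^{-1}\log\cJ_\nu(\nu z)\to\ell(z)$ for $0\le z<1$, where $\ell(0)=0$, $z\ell'(z)=\sqrt{1-z^2}-1$, and $\ell(1)=\log(2/e)$.
\item \textup{(Olver; \cite[\S10.20]{DLMF})} Put $\eps=2^{-1/3}\nu^{-2/3}$ and
$A_\pm^\nu(t)=(\nu/2)^{1/3}(J_\nu\pm iY_\nu)(\nu e^{\eps t})$.
There is $\delta_0>0$ such that, as $\nu\to\infty$, uniformly for complex $t$ with $|\eps t|\le\delta_0$,
\[
 A_\pm^\nu(t)=\bigl(1+O(|\eps t|+\nu^{-2})\bigr)A_\pm(\tau)+O(\nu^{-4/3})A_\pm'(\tau),
 \qquad\tau=t\bigl(1+O(|\eps t|)\bigr).
\]
\end{enumerate}
\end{theorem}
By (i), the functions $\nu^{-1}\log\cJ_\nu(\nu z)$ are holomorphic and locally uniformly bounded in $|z|<1$. Vitali's theorem shows that the convergence in (iii) is locally uniform in that disk, together with all derivatives.

\section{Analytic and geometric lemmas}\label{sec:lemmas}
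\begin{lemma}[Removal of a core]\label{lem:core}
Let $q>2$. If $G\subset B_1$ and $\int_GK_q<0$, then $E=B_1\setminus G$ satisfies
$\Phi_q(E)>\Phi_q(B_1)>\Phi_q(E^*)$.
\end{lemma}
\begin{proof}
Convexity gives $|z-h|^q\ge|z|^q-q|z|^{q-2}\re(\bar zh)$. Take $z=\ft{B_1}$ and $h=\ft G$, and integrate. By Plancherel's theorem,
$\Phi_q(E)\ge\Phi_q(B_1)-q\int_GK_q$.
The second inequality follows by scaling, since $|G|>0$.
\end{proof}

\begin{lemma}[Lower bound for the cumulative deficit]\label{lem:deficit}
If $|E|=1$, then $M_E(r)\ge0$ for every $r>0$, and $M_E(r)\ge c\Lambda(E)$ for $R/2\le r\le R$.
\end{lemma}
\begin{proof}
We have $M_E(r)=\inf_{|F|=|B_r|}\delta(F)$, where
$\delta(F)=\cT(B,B,B_r)-\cT(E,-E,F)$.
Nonnegativity follows from Theorem~\ref{thm:rearr}(i).

Let $R/2\le r\le R$, fix $F$, and take any $\delta'>\delta(F)$. The maps in Theorem~\ref{thm:rearr}(ii) preserve $\cT$. They therefore carry $(E,-E,F)$ to a triple $(E_1,E_2,E_3)$ with the same deficit for which $h_j=\one_{E_j}-\one_{E_j^*}$ satisfies $\|h_j\|_1^2\le C\delta'$.

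Expand $\cT$ in the $h_j$. A term containing both $h_i$ and $h_j$ is at most $\|h_i\|_1\|h_j\|_1$ in absolute value. Hence
\[
 -\sum_{j=1}^3\int h_jV_j\le C\delta',
\]
where $V_j$ is the convolution of the indicators of the two balls $E_i^*$, $i\ne j$. Each $V_j$ is symmetric decreasing and $\int h_j=0$. If $b_j$ is the value of $V_j$ on $\partial E_j^*$, then
\[
 -\int h_jV_j=\int|h_j|\,|V_j-b_j|\ge0 .
\]
The radial derivative of $V_1=\one_B*\one_{B_r}$ is at most $-c$ on $3R/4\le|x|\le5R/4$. Consequently $|V_1-b_1|\ge c\min\{1,\dist(\cdot,\partial B)\}$, and $\Lambda(E)\le C\delta'$.
\end{proof}

For $|E|=1$ and real $m>1$, abbreviate $D_E(m)=\Phi_{2m}(B)-\Phi_{2m}(E)$.

\begin{lemma}[Uniform gain at even exponents]\label{lem:integer}
There is $k_0=k_0(N)$ such that $D_E(k)\ge ck^{-N/2}\Lambda(E)$ whenever $|E|=1$ and $k\ge k_0$ is an integer.
\end{lemma}
\begin{proof}
\emph{Step 1: a smooth comparison profile.}
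Fix a nonzero $\mu\in C_c^\infty(R/2,R)$ with $0\le\mu\le1$. Let $\phi$ be the smooth radial function with $\int_{B_r}\phi=\mu(r)$ for all $r$. The radial derivative of $\Gamma_B$ is at most $-c$ on the support of $\phi$. Hence there is $\tau_0>0$ such that
\[
 f_\tau=\Gamma_B-\tau\phi,\qquad0\le\tau\le\tau_0,
\]
is a symmetric decreasing probability density. By Lemma~\ref{lem:deficit} and \eqref{eq:LambdaA}, we can take $\eta=c\Lambda(E)\le\tau_0$ so that
\[
 \int_{B_r}\Gamma_E^*\le\int_{B_r}f_\eta\qquad(r>0).
\]
The layer-cake formula gives $\int\Gamma_E^*g\le\int f_\eta g$ for every symmetric decreasing $g\ge0$. Convolutions of such functions are again symmetric decreasing, so the factors $\Gamma_E^*$ can be replaced by $f_\eta$ one at a time. With Theorem~\ref{thm:rearr}(i),
\[
 \Phi_{2k}(E)=\Gamma_E^{(k)}(0)\le(\Gamma_E^*)^{(k)}(0)\le f_\eta^{(k)}(0)=\int(\widehat{f_\eta})^k .
\]
Since $\Phi_{2k}(B)=\int(\widehat{f_0})^k$, it follows that
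\begin{equation}\label{eq:path}
 D_E(k)\ge k\int_0^\eta\int_{\R^N}(\widehat{f_\tau})^{k-1}\,\widehat\phi\,d\xi\,d\tau .
\end{equation}

\emph{Step 2: the inner integral.}
We have $\int\phi=0$ and $\int|x|^2\phi=-2\int r\mu(r)\,dr<0$. Hence there is $\xi_0>0$ such that, for $|\xi|\le\xi_0$ and $0\le\tau\le\tau_0$,
\[
 \widehat\phi(\xi)\ge c|\xi|^2,\qquad\widehat{f_\tau}(\xi)\ge1-C|\xi|^2\ge\tfrac12 .
\]
This ball contributes at least $ck^{-1-N/2}$ to the inner integral, as one sees by restricting to $|\xi|\le\xi_0k^{-1/2}$. On $|\xi|\ge\xi_0$, compactness in $\tau$ gives $|\widehat{f_\tau}|\le1-c$. Since $\widehat\phi\in L^1$, that region contributes an exponentially small amount. The lemma follows from \eqref{eq:path}.
\end{proof}

\begin{lemma}[Convex correction]\label{lem:convex}
Let $k\ge4$ be an integer, $0\le\theta\le1$ and $m=k+\theta$. Put
\[
 \psi(u)=au^k+bu^{k+1}-u^m,\qquad
 a=(1-\theta)\frac{m(m-1)}{k(k-1)},\qquad b=\theta\frac{m(m-1)}{k(k+1)} .
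\]
Then $a,b\ge0$, $a+b\ge\frac12$, $\psi$ is convex on $[0,1]$, and $0\le\psi'(u)\le Ck^{-1}u^{k/2}$ there.
\end{lemma}
\begin{proof}
Clearly $a\ge1-\theta$ and $b\ge\theta(k-1)/(k+1)$. Differentiation gives
\[
 \psi''(u)=m(m-1)u^{k-2}\bigl(1-\theta+\theta u-u^\theta\bigr).
\]
With $v=1-u$, the bracket equals $\sum_{j\ge2}|\binom\theta j|v^j$, and these coefficients sum to at most $1$. It therefore lies in $[0,v^2]$. Since $\psi'(0)=0$,
\[
 0\le\psi'(u)\le m^2u^{k/2}\int_0^1t^{k/2-2}(1-t)^2\,dt\le Ck^{-1}u^{k/2}.\qedhere
\]
\end{proof}

\section{Schwarz inequality and rigidity for large exponents}\label{sec:large}
\begin{theorem}[Comparison for all large real exponents]\label{thm:large}
For every $N\ge1$ there are $Q_N<\infty$ and $c_N>0$ with the following property. If $q\ge Q_N$ and $E\subset\R^N$ has finite positive measure, then
\[
 \Phi_q(E)\le\bigl(1-c_N\cA(E)^2\bigr)\Phi_q(E^*).
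\]
In particular, \eqref{eq:main} holds, with equality exactly when $E$ is an ellipsoid up to a null set.
\end{theorem}
\begin{proof}
We may assume $|E|=1$. Write $q/2=m=k+\theta$ with $k$ a large integer and $0\le\theta<1$. Put $u=|\ft E|^2$ and $u_0=|\ft B|^2$. Both take values in $[0,1]$.

\emph{Step 1: reduction to a linear term.}
With $\psi$ from Lemma~\ref{lem:convex},
\[
 D_E(m)=aD_E(k)+bD_E(k+1)+\int\bigl[\psi(u)-\psi(u_0)\bigr]\,d\xi .
\]
The transform $\ft B$ is real, so $u-u_0\ge2\ft B\re(\ft E-\ft B)$. Convexity of $\psi$ and the sign of $\psi'$ give
\[
 \psi(u)-\psi(u_0)\ge2\psi'(u_0)\,\ft B\,\re(\ft E-\ft B).
\]
Let $V$ be the real radial function with $\widehat V=\psi'(u_0)\ft B$. By Lemma~\ref{lem:integer} and Plancherel's theorem,
\begin{equation}\label{eq:linear}
 D_E(m)\ge ck^{-N/2}\Lambda(E)-2\Bigl|\int V(\one_E-\one_B)\,dx\Bigr| .
\end{equation}

\emph{Step 2: the linear term is of lower order.}
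We have $|\ft B|\le e^{-c|\xi|^2}$ near the origin, $|\ft B|\le1-c$ away from it, and $|\ft B|\le C/|\xi|$. Thus, for large $k$,
\begin{equation}\label{eq:laplace}
 \int(1+|\xi|)\,|\ft B|^k\,d\xi\le Ck^{-N/2}.
\end{equation}
Lemma~\ref{lem:convex} now gives $\|V\|_\infty+\|\nabla V\|_\infty\le Ck^{-1-N/2}$. Since $|E|=|B|$, we may subtract from $V$ its constant value on $\partial B$. Hence
\[
 \Bigl|\int V(\one_E-\one_B)\Bigr|\le Ck^{-1-N/2}\int_{E\triangle B}\min\{1,\dist(x,\partial B)\}\,dx .
\]
Both $D_E(m)$ and $\Lambda(E)$ are invariant under measure-preserving affine maps. Apply \eqref{eq:linear} to $LE$ and take the infimum of the last integral over $L$:
\[
 D_E(m)\ge\Bigl(c-\frac Ck\Bigr)k^{-N/2}\Lambda(E).
\]
For large $k$ the bracket is at least $c/2$. Finally, $\Phi_q(B)\le Ck^{-N/2}$ by \eqref{eq:laplace}, and \eqref{eq:LambdaA} completes the proof. Ellipsoids give equality in \eqref{eq:main} by affine invariance.
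\end{proof}

\section{Counterexamples and sharpness of the exponent three}\label{sec:counter}
\subsection{The cube near the exponent two}
\begin{theorem}[Failure in every dimension $N\ge2$]\label{thm:cube}
For every $N\ge2$ there is $\eps_N>0$ such that the cube $Q=(0,1)^N$ satisfies
\[
 \Phi_q(Q)>\Phi_q(Q^*)\qquad(2<q<2+\eps_N).
\]
For these exponents no ellipsoid is a maximizer.
\end{theorem}
\begin{proof}
If $|E|=1$, then $|\ft E|\le1$ and $\Phi_2(E)=1$. By monotone convergence,
\begin{equation}\label{eq:derivative}
 \lim_{q\downarrow2}\frac{1-\Phi_q(E)}{q-2}=\frac12\cH(E).
\end{equation}
The entropy is additive over Cartesian products. With $\gamma$ denoting Euler's constant, the classical integrals
\[
 \int_0^\infty\frac{\sin^2r}{r^2}\log r\,dr=\frac\pi2(1-\gamma-\log2),\qquad
 \int_0^\infty\frac{\sin^2r}{r^2}\log\sin^2r\,dr=-\pi\log2
\]
give
\[
 \cH(Q)=\frac{2N}\pi\int_0^\infty\frac{\sin^2r}{r^2}\log\frac{r^2}{\sin^2r}\,dr=2(1-\gamma)N<0.846\,N .
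\]
Proposition~\ref{prop:entropy} gives $\cH(B)>\frac{19}{22}N>0.863\,N$. The claim follows from \eqref{eq:derivative}.
\end{proof}

\subsection{A hollow-core counterexample below the exponent three}
\begin{theorem}[Failure throughout $2<q<3$]\label{thm:shell}
For every $q\in(2,3)$ there is $N_0(q)$ such that the following holds for $N\ge N_0(q)$. For some $a\in(0,1)$, the shell $E=B_1\setminus B_a$ satisfies
\[
 \Phi_q(E)>\Phi_q(B_1)>\Phi_q(E^*).
\]
The same inequalities hold for $E=B_1\setminus G$ with suitable balls $G\subset B_1$ of arbitrarily small radius. Thus the ball is not a local maximizer at fixed measure for the distance $|E\mathbin\triangle B_1|$.
\end{theorem}
\begin{proof}
Put $\beta=q-2\in(0,1)$. By Plancherel's theorem and polar coordinates, $\int_{B_a}K_q$ is a positive multiple of
\begin{equation}\label{eq:I}
 I_\nu(a)=\int_0^\infty|J_\nu(r)|^\beta J_\nu(r)\,J_\nu(ar)\,r^{-\nu\beta}\,\frac{dr}r .
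\end{equation}
Appendix~\ref{app:airy} defines a function $F$ on $(0,\infty)$ that depends only on $q$. Lemma~\ref{lem:sign} provides $\lambda>0$ with $F(\lambda)<0$. Lemma~\ref{lem:limit} then provides radii $a_\nu\to\sqrt{1-\beta^2}\in(0,1)$ such that a positive multiple of $I_\nu(a_\nu)$ tends to $F(\lambda)$. Hence $\int_{B_{a_\nu}}K_q<0$ for large $N$, and Lemma~\ref{lem:core} applies.

In particular, $K_q$ has a Lebesgue point $x_0\in B_1$ with $K_q(x_0)<0$. Lemma~\ref{lem:core} applies to every sufficiently small ball $G$ centered at $x_0$. A slight dilation of $B_1\setminus G$ restores the measure and increases $\Phi_q$ further.
\end{proof}

\subsection{The core construction stops at three}
The first variation of $\Phi_q$ at $B_1$ in the direction $\one_E-\one_{B_1}$ is $q\int K_q(\one_E-\one_{B_1})$.

\begin{proposition}[Strict first-order condition for $q>3$]\label{prop:three}
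For every $q>3$ there is $N_1(q)$ such that, for $N\ge N_1(q)$,
\[
 K_q(x)>K_q(e)>K_q(y)\qquad\text{whenever }|x|<|e|=1<|y| .
\]
Consequently the first variation is strictly negative whenever $|E|=|B_1|$ and $|E\mathbin\triangle B_1|>0$.
\end{proposition}
\begin{proof}
Put $w(r)=|\cJ_\nu(r)|^{q-2}\cJ_\nu(r)\,r^{2\nu-1}$. For large $\nu$, the function $(1+r^2)w$ is integrable. Up to one positive factor, the radial profile of $K_q$ and its derivative are
\[
 K(a)=\int_0^\infty w(r)\cJ_{\nu-1}(ar)\,dr,\qquad
 K'(a)=-\frac a{2\nu}\int_0^\infty r^2w(r)\cJ_\nu(ar)\,dr .
\]
Let $\mu\in\{\nu-1,\nu\}$. For large $\nu$, the function $\cJ_\mu$ is positive and decreasing on $[0,\nu]$. Stirling's formula and $|J_\mu|\le1$ give
\begin{equation}\label{eq:tail}
 |\cJ_\mu(\nu z)|\le e^{\nu(\ell(1)+o(1))}z^{-\mu}\qquad(z\ge1).
\end{equation}
Since $\ell$ is strictly decreasing, for each fixed $z<1$ and all large $\nu$ we obtain
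\begin{equation}\label{eq:envelope}
 |\cJ_\mu(r)|\le\cJ_\mu(r')\qquad(0\le r'\le\nu z,\ r\ge r').
\end{equation}

On $0<z<1$, the exponential rate of $\nu^{-2\nu}w(\nu z)$ is $\Xi(z)=(q-1)\ell(z)+2\log z$. We have
\[
 z\,\Xi'(z)=(q-1)\sqrt{1-z^2}-(q-3).
\]
Because $q>3$, the maximum of $\Xi$ is attained at a single point $s_0<1$. Fix $s_0<s_1<1$ and $1<a_1<1/s_1$. Theorem~\ref{thm:bessel}(iii) and \eqref{eq:tail} show that
\[
 \int_{\nu s_1}^\infty r^j|w|\,dr=o\Bigl(\int_0^{\nu s_1}r^jw\,dr\Bigr),\qquad j=0,2 .
\]
Apply \eqref{eq:envelope} with $r'=a\nu s_1$. Uniformly for $0<a\le a_1$, the integrals defining $K(a)$ and $K'(a)$ equal $1+o(1)$ times their parts over $(0,\nu s_1)$, where the integrands are positive. Hence $K'<0$ on $(0,a_1]$.

For $a\ge a_1$, \eqref{eq:envelope} gives $|\cJ_{\nu-1}(ar)|\le\cJ_{\nu-1}(a_1\min\{r,\nu s_1\})$. Therefore $K(a)\le(1+o(1))K(a_1)$, uniformly in $a$. For fixed $a\le a_1$, the exponential rate of $\nu^{-2\nu}K(a)$ is $\max_{z\le s_1}[\Xi(z)+\ell(az)]$, which strictly decreases with $a$. Thus $K(a_1)/K(1)\to0$, and $K(a)<K(1)$ for every $a>1$.
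\end{proof}

\subsection{Failure of a single polarization}
For a half-space $H$ with reflection $\sigma_H$, the polarization $E^H$ coincides with $E\cup\sigma_HE$ in $H$ and with $E\cap\sigma_HE$ outside $H$.

\begin{proposition}[Polarization counterexample]\label{prop:polar}
Let $N\ge1$, and let $q>2$ not be an even integer. For every $\kappa>0$ there are a bounded set $E$ and a half-space $H$ with $\Phi_q(E)>\kappa\,\Phi_q(E^H)$.
\end{proposition}
\begin{proof}
Taking products with a cube reduces the claim to $N=1$. For a finite set $S\subset\mathbb N$,
\[
 \Phi_q\bigl(S+(0,1)\bigr)=\int_0^1\Bigl|\sum_{n\in S}e^{2\pi in\xi}\Bigr|^q\,
 \sum_{j\in\mathbb Z}\Bigl|\frac{\sin\pi\xi}{\pi(\xi+j)}\Bigr|^q\,d\xi,
\]
and the last sum lies between $(2/\pi)^q$ and $1$. Split the set $S$ of Theorem~\ref{thm:MS} according to the signs. By the triangle inequality, the exponential sum over one of the two parts has at least half the norm of the signed sum. We obtain disjoint bounded sets $F_1,F_2\subset(0,\infty)$ with $\Phi_q(F_1)>\kappa\,\Phi_q(F_1\cup F_2)$.

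Let $H=(0,\infty)$ and $E_d=(F_1+d)\cup(-F_2-d)$ for $d>0$. Then $E_d^H=(F_1\cup F_2)+d$. As $d\to\infty$, the transforms of $\one_{E_d-d}$ converge weakly in $L^q$ to $\ft{F_1}$, by the Riemann--Lebesgue lemma. Hence $\liminf\Phi_q(E_d)\ge\Phi_q(F_1)$, and any large $d$ works.
\end{proof}

\begin{corollary}[Polarization and Schwarz rearrangement act in opposite directions]
If $q\ge Q_N$ is not an even integer, there are $E$ and $H$ with $\Phi_q(E^H)<\Phi_q(E)<\Phi_q(E^*)$.
\end{corollary}
\begin{proof}
Take $\kappa=1$ in Proposition~\ref{prop:polar}. The resulting set is not an ellipsoid, so Theorem~\ref{thm:large} is strict.
\end{proof}

\section{Concluding discussion}\label{sec:conclusion}
The answer to Christ's problem depends on the exponent. Ellipsoids are the only maximizers for large $q$. They are not maximizers in the ranges of Theorems~\ref{thm:cube} and~\ref{thm:shell}, so the maximizers whose existence is proved in \cite{Christ15} have other shapes there.

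The exponent $3$ enters through the position of a saddle point. For $q>3$, the integral defining $K_q$ is concentrated below the turning point of $J_\nu$, where the transform of the ball is positive. For $q<3$ and small $|x|$, it reaches the turning point, and the changes of sign of $J_\nu$ affect the leading term.

\paragraph{Status of the remaining exponents.}
We do not identify the maximizers when ellipsoids fail. Proposition~\ref{prop:three} is a first-order statement and does not prove maximality. Apart from the known neighborhoods of even integers, \eqref{eq:main} is left undecided for $3\le q<Q_N$, and for those $q<3$ not covered by our two counterexamples. On the line we have no counterexample at any exponent.

\appendix
\section{The entropy of the ball}\label{app:entropy}
In this appendix $N\ge2$, so $\nu\ge1$. Write $J=J_\nu$, $Y=Y_\nu$, and $J+iY=\sqrt P\,e^{i\vartheta}$ on $(0,\infty)$. The Wronskian gives $\vartheta'=2/(\pi rP)$. By Theorem~\ref{thm:bessel}(ii) and the complete monotonicity of $\mathsf K_0$,
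\begin{equation}\label{eq:convex}
 P,\quad -P',\quad rP\quad\text{are positive, decreasing and convex functions of }r .
\end{equation}

\begin{lemma}[A series over the Bessel zeros]\label{lem:series}
We have
\[
 \cH(B)=N\Bigl(1+2\pi\sum_{k\ge1}\int_{z_k}^\infty J(r)Y(r)\,\frac{dr}r\Bigr).
\]
\end{lemma}
\begin{proof}
In the variable $r=2\pi R|\xi|$, the probability measure $|\ft B|^2d\xi$ becomes $2\nu J^2\,dr/r$. Hence
\begin{equation}\label{eq:Hball}
 \cH(B)=-2N\int_0^\infty J^2\log|\cJ_\nu|\,\frac{dr}r .
\end{equation}
Let $f$ be the branch of $\log\cJ_\nu$ in the first quadrant with $f(0)=0$. By the product formula, its boundary values on the real axis are $\log|\cJ_\nu|-i\pi n(r)$, where $n(r)$ counts the zeros in $(0,r)$. The function $fJ(J+iY)/z$ is holomorphic in the quadrant and continuous up to its boundary. We integrate it around the quarter disk of radius $\rho=(j+\nu/2+1/4)\pi$, where $j$ is a large integer.

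On the imaginary axis, $f$ and $dz/z$ are real, while $J(J+iY)$ is purely imaginary. That side contributes nothing to the real part.

On the arc put $\zeta=z-\nu\pi/2-\pi/4$. By the choice of $\rho$, the quantity $1+e^{2i\zeta}$ is bounded away from zero, and its real part is nonnegative. Hankel's asymptotics give
\[
 f(z)=-iz+O(\log\rho),\qquad J(J+iY)=\frac{1+e^{2i\zeta}+O(\rho^{-1})}{\pi z}.
\]
The integral from $\rho$ to $i\rho$ is therefore $(-i/\pi)(i\pi/2)+o(1)=\frac12+o(1)$. Taking real parts in Cauchy's theorem,
\[
 \int_0^\rho\bigl(J^2\log|\cJ_\nu|+\pi nJY\bigr)\frac{dr}r\longrightarrow-\frac12 .
\]
Now $JY\,dr/r=\frac\pi4P^2\sin2\vartheta\,d\vartheta$, and $P$ decreases. Thus $\int_\rho^\infty JY\,dr/r=O(\rho^{-2})$. Since $n(\rho)=O(\rho)$,
\[
 \int_0^\rho nJY\,\frac{dr}r=\sum_{z_k<\rho}\int_{z_k}^\infty JY\,\frac{dr}r+o(1).
\]
Substitution in \eqref{eq:Hball} proves the lemma.
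\end{proof}

\begin{proposition}[Entropy lower bound]\label{prop:entropy}
For every $N\ge2$, $\cH(B)>\frac{19}{22}N$.
\end{proposition}
\begin{proof}
\emph{Step 1: one term of the series.}
Use $u=\vartheta-\vartheta(z_k)$ as a variable, and write $w(u)=P^2$. Since $\cos\vartheta(z_k)=0$,
\[
 -\int_{z_k}^\infty JY\,\frac{dr}r=\frac\pi4\int_0^\infty w(u)\sin2u\,du .
\]
Put $h=-dw/du=\pi(rP)\,P\,(-P')$. By \eqref{eq:convex}, $h$ is a positive, decreasing and convex function of $r$, and it tends to zero. Hence $-dh/du=\frac\pi2(rP)(-dh/dr)$ is nonnegative and nonincreasing. Two integrations by parts give
\[
 \int_0^\infty w\sin2u\,du=\frac{w(0)}2-\frac14\int_0^\infty\Bigl(-\frac{dh}{du}\Bigr)\sin2u\,du\le\frac{w(0)}2 .
\]
The bound for $P$ in Theorem~\ref{thm:bessel}(ii) yields
\[
 -\int_{z_k}^\infty JY\,\frac{dr}r\le\frac1{2\pi(z_k^2-\nu^2)} .
\]

\emph{Step 2: the sum.}
Put $\rho_\mu=J_{\mu+1}(\nu)/J_\mu(\nu)$, which is positive for $\mu\ge\nu$. Lemma~\ref{lem:series}, Step~1 and Theorem~\ref{thm:bessel}(i) give
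\[
 \cH(B)\ge N\Bigl(1-\sum_k\frac1{z_k^2-\nu^2}\Bigr)=N\Bigl(1-\frac{\rho_\nu}{2\nu}\Bigr).
\]
The Bessel recurrences read
\[
 \rho_\mu=\frac\mu\nu-\frac{J_\mu'(\nu)}{J_\mu(\nu)}<\frac\mu\nu,\qquad
 \frac1{\rho_\mu}=\frac{2(\mu+1)}\nu-\rho_{\mu+1}.
\]
Starting from $\rho_{\nu+2}<(\nu+2)/\nu$, we obtain $\rho_{\nu+1}<\nu/(\nu+2)$ and then
\[
 \frac\nu{\rho_\nu}>2(\nu+1)-\frac{\nu^2}{\nu+2}=\nu+4-\frac4{\nu+2}\ge\frac{11}3 .
\]
Thus $\rho_\nu/(2\nu)<3/22$.
\end{proof}

\section{The turning-point limit and its change of sign}\label{app:airy}
Fix $2<q<3$ and $\beta=q-2$. In this appendix constants may depend on $q$ and on the parameter $\lambda$, but not on $\nu$.

\subsection{A holomorphic completion}
The function $|\cos\vartheta|^\beta\cos\vartheta$ is of class $C^1$, so it has an absolutely convergent expansion
\[
 |\cos\vartheta|^\beta\cos\vartheta=\sum_{k\ge0}c_k\cos(2k+1)\vartheta,\qquad c_0>0 .
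\]
It solves $u'\cos\vartheta+(q-1)u\sin\vartheta=0$. Comparing Fourier coefficients gives $(2k+q)c_k=(q-2k)c_{k-1}$ for $k\ge1$. Hence $\chi(v)=\sum c_kv^k$ is continuous for $|v|\le1$ and satisfies
\begin{equation}\label{eq:chi}
 (1+v)(\chi+2v\chi')+(q-1)(1-v)\chi=qc_0\qquad(|v|<1).
\end{equation}

Let $(U_+,U_-)$ be either the Airy pair $(A_+,A_-)$ or the Bessel pair $(A_+^\nu,A_-^\nu)$. Set
\[
 y=\tfrac12(U_++U_-),\qquad P=U_+U_-,\qquad Z=U_+/U_-,\qquad
 G=U_+P^{\beta/2}\chi(Z).
\]
On the real axis $P>0$, which fixes the branch of $P^{\beta/2}$. There we also have $|Z|=1$ and
\begin{equation}\label{eq:ReG}
 \re G=g:=|y|^\beta y .
\end{equation}
For both pairs the Wronskian gives
\begin{equation}\label{eq:Z}
 \frac{Z'}Z=\frac{2i}{\pi P}.
\end{equation}
From now on $y,g,G$ refer to the Airy pair, so that $y(t)=\Ai(-t)$. We write $g_\nu,G_\nu$ for the Bessel pair.

The Airy asymptotics and \eqref{eq:Apm} give $\pi t^{1/2}A_+A_-\to1$ and $A_\pm'/A_\pm=O(|t|^{1/2})$ as $t\to\infty$ in closed subsectors of $|\arg t|<2\pi/3$. By Theorem~\ref{thm:bessel}(iv), we can fix a large $T>0$ and a small $\delta>0$ such that
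\[
 \Bigl|\frac1{\pi P(t)}-t^{1/2}\Bigr|\le\frac{|t|^{1/2}}5
\]
holds for the Airy pair on $\Sigma=\{\re t\ge T,\ \im t\ge0\}$, and for the Bessel pair on $\Sigma\cap\{|\eps t|\le2\delta\}$ when $\nu$ is large. On these sets $\re(1/(\pi P))\ge\frac12|t|^{1/2}$. Integrating \eqref{eq:Z} along vertical segments gives $\log|Z|\le-\frac23(\im t)^{3/2}$. Therefore $G$ and $G_\nu$ are holomorphic in the interiors of the respective sets and continuous up to their boundaries, and
\begin{equation}\label{eq:decay}
 |G(t)|,\ |G_\nu(t)|\le C\exp\bigl(-\tfrac13(\im t)^{3/2}\bigr).
\end{equation}
For $\lambda>0$ define
\begin{equation}\label{eq:F}
 F(\lambda)=\int_{-\infty}^Tg(t)e^{\lambda t}\,dt+\re\int_T^{T+i\infty}G(t)e^{\lambda t}\,dt .
\end{equation}
By \eqref{eq:decay} and Cauchy's theorem, the vertical ray may be replaced by $T+e^{i\pi/6}[0,\infty)$.

\subsection{Convergence of the cumulative potential}
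\begin{lemma}[Turning-point limit]\label{lem:limit}
For each $\lambda>0$ there are $a_\nu\to\sqrt{1-\beta^2}$ and $\kappa_\nu>0$ such that the integrals \eqref{eq:I} satisfy $\kappa_\nu I_\nu(a_\nu)\to F(\lambda)$ as $\nu\to\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1: choice of the radius.}
Put $\omega(u)=\log J_\nu(\nu e^u)$. By the product formula, $\omega$ is concave on $(-\infty,0]$ and extends holomorphically to $\re u<0$. In that half-plane, $\omega'/\nu\to\sqrt{1-e^{2u}}$ locally uniformly. Since $1/\eps=o(\nu)$, for large $\nu$ there is $u_\nu<0$ with
\[
 \omega'(u_\nu)=\nu\beta+\lambda/\eps,\qquad u_\nu\to\tfrac12\log(1-\beta^2).
\]
This step uses $\beta<1$. Set $a_\nu=e^{u_\nu}$ and substitute $r=\nu e^{\eps t}$ in \eqref{eq:I}. For a suitable $\kappa_\nu>0$,
\[
 \kappa_\nu I_\nu(a_\nu)=\int_\R g_\nu(t)W_\nu(t)\,dt,\qquad
 W_\nu(t)=\frac{J_\nu(a_\nu\nu e^{\eps t})}{J_\nu(a_\nu\nu)}\,e^{-\nu\beta\eps t}.
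\]
Theorem~\ref{thm:bessel} gives $|g_\nu|\le C$ on $\R$, $g_\nu\to g$ pointwise on $\R$, and $G_\nu\to G$ pointwise on $\Sigma$.

\emph{Step 2: the weight.}
Let $b=(1-\beta^2)/\beta$, the limit of $-\omega''(u_\nu)/\nu$. Decrease $\delta$ so that $2\delta<\frac14|\log(1-\beta^2)|$ and so that Taylor's formula gives, for large $\nu$ and complex $|\eps t|\le2\delta$,
\[
 \log W_\nu(t)=\lambda t-\tfrac12\nu\eps^2t^2\bigl(b+e_\nu(t)\bigr),\qquad|e_\nu(t)|\le b/10 .
\]
Since $\nu\eps^2\to0$, we have $W_\nu(t)\to e^{\lambda t}$ for every fixed $t$. If also $|\arg t|\le\pi/6$, then $\re t^2\ge|t|^2/2$, and hence
\begin{equation}\label{eq:W}
 |W_\nu(t)|\le\exp\bigl(\lambda\re t-\tfrac b5\nu\eps^2|t|^2\bigr).
\end{equation}
Put $X=\delta/\eps$. On the part of this region with $\re t=X$, the right side of \eqref{eq:W} is at most $e^{-c\nu}$.

\emph{Step 3: the real tails.}
For $t\le T$, concavity of $\omega$ gives $0<W_\nu(t)\le e^{\lambda t}$. By dominated convergence, the integral over $(-\infty,T)$ tends to the first term of \eqref{eq:F}.

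Let $X_1=-u_\nu/\eps>X$. For $X\le t\le X_1$, concavity and $W_\nu(0)=1$ give
\[
 \log W_\nu(t)\le(t/X)\log W_\nu(X)\le-c\nu\eps t .
\]
For $t\ge X_1$, the bound $|J_\nu|\le CJ_\nu(\nu)$ gives $|W_\nu(t)|\le CW_\nu(X_1)e^{-\nu\beta\eps(t-X_1)}$. Thus $|W_\nu(t)|\le Ce^{-c\nu\eps t}$ for all $t\ge X$, and the integral over $(X,\infty)$ tends to zero.

\emph{Step 4: the oscillating part.}
The weight $W_\nu$ is real on $\R$, so \eqref{eq:ReG} gives $\int_T^Xg_\nu W_\nu=\re\int_T^XG_\nu W_\nu$. Apply Cauchy's theorem on the triangle with vertices $T$, $X$ and $X+i(X-T)/\sqrt3$. Both \eqref{eq:decay} and \eqref{eq:W} hold there. The vertical side contributes $O(Xe^{-c\nu})$. On the slanted side the integrand is dominated by
$C\exp(\lambda\re t-\frac13(\im t)^{3/2})$,
which is integrable on $T+e^{i\pi/6}[0,\infty)$. The real part of this contribution therefore tends to the second term of \eqref{eq:F}.
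\end{proof}

\subsection{Negative values of the limit}
\begin{lemma}[Change of sign]\label{lem:sign}
There is $\lambda>0$ with $F(\lambda)<0$.
\end{lemma}
\begin{proof}
Suppose that $F\ge0$ on $(0,\infty)$. Since $g\in L^1(-\infty,T)$, formula \eqref{eq:F} gives $|F(\lambda)|\le Ce^{\lambda T}$. Put $\widetilde G(t)=\overline{G(\bar t)}$. For $\re z>T$, the Laplace transform $\mathcal L(z)$ of $F$ equals
\begin{equation}\label{eq:cauchy}
 \mathcal C(z):=\int_{-\infty}^T\frac{g(t)}{z-t}\,dt
 +\frac12\int_T^{T+i\infty}\frac{G(t)}{z-t}\,dt
 +\frac12\int_T^{T-i\infty}\frac{\widetilde G(t)}{z-t}\,dt .
\end{equation}
The same formula defines a holomorphic function $\mathcal C$ on the quadrant $\Omega=\{\re z<T,\ \im z>0\}$.

\emph{Step 1: the Laplace transform is entire.}
Fix $T'<T$. Since $P>0$ on $\R$, there is $\eta>0$ such that $\re(1/P)>0$ on the closure of the rectangle
\[
 \mathcal R=\{T'<\re t<T,\ 0<\im t<\eta\}.
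\]
By \eqref{eq:Z}, $|Z|<1$ in $\mathcal R$. Thus $G$ is holomorphic in $\mathcal R$ and continuous on its closure.

On $[T',T]$ write $g=\frac12(G+\widetilde G)$. Let $\mathcal P$ be the path
\[
 T'\longrightarrow T'+i\eta\longrightarrow T+i\eta\longrightarrow T+i\infty,
\]
and let $\overline{\mathcal P}$ be its mirror image. For $\re z>T$, Cauchy's theorem gives
\begin{equation}\label{eq:deformed}
 \mathcal L(z)=\int_{-\infty}^{T'}\frac{g(t)}{z-t}\,dt
 +\frac12\int_{\mathcal P}\frac{G(t)}{z-t}\,dt
 +\frac12\int_{\overline{\mathcal P}}\frac{\widetilde G(t)}{z-t}\,dt .
\end{equation}
The right side is holomorphic on $\{\re z>T\}\cup\{\re z>T',\ |\im z|<\eta\}$. So $\mathcal L$ has no singular point on $(T',\infty)$. By Theorem~\ref{thm:landau}, its abscissa of convergence is at most $T'$. As $T'$ is arbitrary, $\mathcal L$ is entire, and \eqref{eq:deformed} holds also for $z\in\mathcal R$.

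\emph{Step 2: continuation of $G$.}
For $z\in\mathcal R$, subtract \eqref{eq:cauchy} from \eqref{eq:deformed}. The two lower contours give equal integrals. The upper contours differ by the clockwise boundary of $\mathcal R$. Hence
\[
 \mathcal L(z)-\mathcal C(z)=\pi i\,G(z)\qquad(z\in\mathcal R).
\]
It follows that $G$ extends holomorphically from $\mathcal R$ to all of $\Omega$.

\emph{Step 3: a branch point.}
Locally in $\mathcal R$ we can write $G=P^{(q-1)/2}Z^{1/2}\chi(Z)$ and $y=\frac12P^{1/2}Z^{-1/2}(1+Z)$. Differentiate, and use \eqref{eq:chi} and \eqref{eq:Z}:
\begin{align*}
 \Psi:=yG'-(q-1)y'G
 &=\frac14P^{q/2}\,\frac{Z'}Z\,\bigl[(1+Z)(\chi+2Z\chi')+(q-1)(1-Z)\chi\bigr]\\
 &=\frac{iqc_0}{2\pi}\,P^{\beta/2}.
\end{align*}
By Step~2, $\Psi$ is holomorphic on $\Omega$. It is not identically zero. The identity $P\Psi'=\frac\beta2P'\Psi$ holds in $\mathcal R$, and hence throughout $\Omega$.

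Let $-\alpha<0$ be a zero of $\Ai$, and put $t_1=\alpha e^{2\pi i/3}\in\Omega$. By \eqref{eq:Apm}, $A_-$ has a simple zero at $t_1$. The independent solution $A_+$ of the same differential equation does not vanish there. So $t_1$ is a simple zero of $P$, and $\Psi'/\Psi$ has residue $\beta/2$ at $t_1$. This residue must be an integer, while $0<\beta/2<\frac12$. The contradiction proves the lemma.
\end{proof}

\end{document}
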